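\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rspace}{\mathbb{R}}
\newcommand{\Sspace}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Rfun}{\mathcal{R}}
\newcommand{\uuu}{\mathbf{u}}
\newcommand{\xxx}{\mathbf{x}}
\newcommand{\ttt}{{\boldsymbol\theta}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capp}{\operatorname{cap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Grass}{\|\mathcal{L}_k^n\|}
\newcommand{\ourparagraph}[1]{\vspace{0.1in}\noindent\textbf{#1}}

\title{Mirrors Give a Short Proof for the Radius Functions\\ of Random Inscribed Polytopes}
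\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edelsbrunner and Nikitenko determined the expected number of intervals, of a given type and with radius below a given threshold, in the Delaunay mosaic of a Poisson point process on the $n$-sphere. We give a short and self-contained proof of their exact formula and of its limit for high density. The idea is to describe an inscribed simplex by one vertex and the mirrors that reflect it to the others. Once the mirrors are fixed, the circumradius is a polar coordinate of that vertex. Polar coordinates on the sphere then replace the integral geometry of the earlier proof, and dominated convergence replaces its error estimates.
\end{abstract}

\section{Introduction}
\label{sec:1}

The radius function cuts a Delaunay mosaic into intervals of simplices. For a Poisson point process on the sphere, $\Sspace^n$, Edelsbrunner and Nikitenko \cite{EN18} found the expected number of these intervals, and they showed that it agrees to first order with the number in $\Rspace^n$. This paper proves their theorem by an elementary argument.

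\ourparagraph{Motivation.}
The difficulty in the theorem is to find the joint distribution of the circumradius and the shape of a random simplex inscribed in $\Sspace^n$. The circumradius is a complicated function of the vertices, $x_0,x_1,\ldots,x_k$. Observe, however, that $x_i$ is the mirror image of $x_0$ in a hyperplane through the origin, whose normal is the direction $\theta_i$ of the edge $x_0x_i$. The Euclidean circumradius is the length of the projection of $x_0$ onto the span of $\theta_1,\ldots,\theta_k$, and the direction of this projection determines the shape. If we hold the mirrors still and integrate over $x_0$ first, then radius and shape are just the polar coordinates of one point.

\ourparagraph{Prior work.}
The distribution in question is given by a Blaschke--Petkantschin formula for the sphere. The case $k=n$ is due to Miles \cite[Theorem 4]{Mil71}, and Z\"ahle \cite{Za90} extends it to more general sets; see also the survey \cite{Nik19}. The arXiv version of \cite{EN18} obtains all $k$ by applying the affine Blaschke--Petkantschin formula to a thin shell, which it splits into three regions and shrinks to the sphere. It then derives the limit for high density from five further estimates. The affine formula also underlies the decomposition of Ruben and Miles for beta distributions \cite[Theorem 3.3]{KTZ20}, which have the uniform distribution on the sphere as a limit. Alternatively, one can combine the linear Blaschke--Petkantschin formula with the case $k=n$, which is a Jacobian of order $n(n+1)$; see \cite{Cha18} for its computation on manifolds. A related formula in hyperbolic space is proved in \cite{DT26} with the coarea formula. In \cite{AEN25}, the independence of radius and shape is deduced from the formula in \cite{EN18}.

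The proof below uses no measure on Grassmannians, no limit of shells or distributions, and no Jacobian other than that of polar coordinates. Its ingredients, all of which we prove, are not new. Lemma \ref{lem:mirrors} is the inscribed angle theorem, in a form familiar from random chords \cite{Kin69}. Lemma \ref{lem:gs} is an easy special case of the linear Blaschke--Petkantschin formula \cite[Section 7.2]{ScWe08}, with the classical Gram--Schmidt argument. Singling out one point of a circumsphere is done in \cite{CCE18,Nik19}. Lemma \ref{lem:radius} appears in \cite{EN18}, and we prove it with the convex optimization method of Bauer and Edelsbrunner \cite{BaEd17}. Counting intervals with the Slivnyak--Mecke formula follows \cite{ENR17,EN18}, and using the volume of the empty ball as a variable is standard. The contribution of this paper is the passage to mirrors and back in the proof of Theorem \ref{thm:BP}, which we have not found in the literature.

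\ourparagraph{Concepts and notation.}
We keep the notation of \cite{EN18}. The unit ball in $\Rspace^n$ has volume $\nu_n$, and its boundary, $\Sspace^{n-1}$, has area $\sigma_n=n\nu_n$. Spheres carry their area measure, which is the counting measure for $\Sspace^0$. A cap of geodesic radius $\eta$ on $\Sspace^n$ has area
\begin{align}
  \Area(\eta) &= \sigma_n\int_0^\eta \sin^{n-1}\zeta\diff\zeta . \label{eqn:area}
\end{align}
The lower incomplete Gamma function is $\gamma(k;v)=\int_0^v\tau^{k-1}e^{-\tau}\diff\tau$.

For a sequence $\uuu=(u_0,\ldots,u_k)$ of points on $\Sspace^{k-1}$, let $\Vol(\uuu)$ be the $k$-dimensional volume of their convex hull. Set $\One_{k-\ell}(\uuu)=1$ if this is a $k$-simplex and exactly $k-\ell$ of its facets span hyperplanes that separate it (weakly) from $0$, and set $\One_{k-\ell}(\uuu)=0$ otherwise. The condition on the facets says that exactly $\ell+1$ of the barycentric coordinates of $0$ are positive. Strict separation would change the indicator only on a null set. For independent and uniformly distributed $u_i$, define
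\begin{align}
  E_{\ell,k}^n &= \EE\big[\Vol(\uuu)^{n-k+1}\One_{k-\ell}(\uuu)\big], \label{eqn:E}\\
  C_{\ell,k}^n &= \Grass\cdot\frac{\Gamma(k)\,n^{k-1}\,k!^{\,n-k}\,\sigma_k^{k+1}}{(k+1)\,\sigma_n^k}\cdot E_{\ell,k}^n , \label{eqn:C}
\end{align}
in which $\Grass$ abbreviates the number $\frac{\sigma_n\sigma_{n-1}\cdots\sigma_{n-k+1}}{\sigma_1\sigma_2\cdots\sigma_k}$. The Delaunay mosaic, its radius function, and the intervals of type $(\ell,k)$ are defined in Section \ref{sec:3}. At density $\rho$, the \emph{normalized radius} that corresponds to the geodesic radius $\eta$ is $\bar\eta=\eta\rho^{1/n}$.

\ourparagraph{Results.}
Write $\EE[c_{\ell,k}^n,\eta_0]$ for the expected number of intervals of type $(\ell,k)$ whose geodesic radius is at most $\eta_0$, and $\EE[c_{\ell,k}^n,\bar\eta_0]$ if the bound is on the normalized radius. We prove the following, which is the main theorem of \cite{EN18}.

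\begin{theorem}[Main Result]
\label{thm:main}
Consider the Delaunay mosaic of a Poisson point process of density $\rho>0$ on $\Sspace^n$, and let $1\le\ell\le k\le n$. For $0\le\eta_0\le\frac\pi2$ and $s=\sin^2\eta_0$, we have
\begin{align}
  \EE[c_{\ell,k}^n,\eta_0] &= \rho\sigma_{n+1}\cdot\frac{\sigma_n^k}{2\Gamma(k)n^{k-1}}\cdot C_{\ell,k}^n
  \int_0^s\rho^k\,t^{\frac{kn-2}{2}}(1-t)^{\frac{n-k-1}{2}}\,\mathbb{P}_\emptyset(\sqrt t)\diff t , \label{eqn:exact}
\end{align}
in which $\mathbb{P}_\emptyset(r)=e^{-\rho\Area(\arcsin r)}$. For fixed $\bar\eta_0\in[0,\infty]$ and $v=\bar\eta_0^n\nu_n$, we have
\begin{align}
  \EE[c_{\ell,k}^n,\bar\eta_0] &= \rho\sigma_{n+1}\cdot\frac{\gamma(k;v)}{\Gamma(k)}\cdot C_{\ell,k}^n+o(\rho)
  \qquad\text{as }\rho\to\infty. \label{eqn:asymp}
\end{align}
\end{theorem}

\noindent{\sc Remarks.}
({\sc 1a}) The radius function vanishes at the vertices and nowhere else, so every vertex is an interval by itself. This settles the case $\ell=0$.

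({\sc 1b}) The proof treats finite and infinite $\bar\eta_0$ alike. It also gives \eqref{eqn:asymp} with $v=\infty$ for a constant geodesic threshold $\eta_0>0$.

({\sc 1c}) Apart from basic measure theory, we quote two textbook facts: the Karush--Kuhn--Tucker conditions and the Slivnyak--Mecke formula. Both are stated in Section \ref{sec:3}.

\medskip
Since an interval of type $(\ell,k)$ has $\binom{k-\ell}{k-j}$ members of dimension $j$, summing \eqref{eqn:asymp} over the types recovers the count of simplices in \cite{EN18}.

\begin{corollary}[Delaunay Simplices]
For $1\le j\le n$, the expected number of Delaunay $j$-simplices whose normalized radius is at most $\bar\eta_0$ equals
$\rho\sigma_{n+1}\sum_{k=j}^n\frac{\gamma(k;v)}{\Gamma(k)}\sum_{\ell=1}^j\binom{k-\ell}{k-j}C_{\ell,k}^n+o(\rho)$.
\end{corollary}

\ourparagraph{Outline.}
Section \ref{sec:2} separates radius from shape using mirrors. Section \ref{sec:3} describes the intervals. Section \ref{sec:4} combines the two to prove Theorem \ref{thm:main}. Section \ref{sec:5} mentions a by-product and two questions.

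\section{Blaschke--Petkantschin Formula by Mirrors}
\label{sec:2}

All functions in this section are bounded and measurable. A function of several points on $\Sspace^n$ is \emph{invariant} if its value does not change when the same orthogonal map is applied to all of them. We regard $\Rspace^k$ as a subspace of $\Rspace^{n+1}$, so that $\Sspace^{k-1}\subseteq\Sspace^n$. For an invariant function $f$ of $k+1$ points and for $\uuu\in(\Sspace^{k-1})^{k+1}$, set
\[
  f_\eta(\uuu)=f(u_0\sin\eta+z\cos\eta,\;\ldots,\;u_k\sin\eta+z\cos\eta),
\]
in which $z$ is a unit vector orthogonal to $\Rspace^k$. By invariance, the choice of $z$ is immaterial.

\begin{theorem}[Radius and Shape]
\label{thm:BP}
Let $1\le k\le n$. Every invariant $f\colon(\Sspace^n)^{k+1}\to\Rspace$ satisfies
\begin{align}
  \int\limits_{(\Sspace^n)^{k+1}}\!\! f(\xxx)\diff\xxx
  &=\sigma_{n+1}\Grass\int\limits_0^{\pi/2}\sin^{kn-1}\eta\,\cos^{n-k}\eta
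  \!\!\int\limits_{(\Sspace^{k-1})^{k+1}}\!\! f_\eta(\uuu)\,[k!\Vol(\uuu)]^{n-k+1}\diff\uuu\diff\eta . \label{eqn:BP}
\end{align}
\end{theorem}

Our only tool is polar coordinates. Given a subspace $V\subseteq\Rspace^d$ of dimension $0<m<d$, write the points of $\Sspace^{d-1}$ as $x=u\sin\alpha+z\cos\alpha$, with unit vectors $u\in V$, $z\in V^\perp$ and with $0\le\alpha\le\frac\pi2$. Varying $\alpha$, $u$, $z$ moves $x$ in mutually orthogonal directions, with stretch factors $1$, $\sin\alpha$, $\cos\alpha$. Hence
\begin{align}
  \diff x &= \sin^{m-1}\alpha\,\cos^{d-m-1}\alpha\diff\alpha\diff u\diff z . \label{eqn:polar}
\end{align}

The mirror image of $x$ in the hyperplane with unit normal $\theta$ is $x^\theta=x-2\ip{x}{\theta}\theta$. For a sequence of normals, $\ttt=(\theta_1,\ldots,\theta_k)$, we write
\[
  x^\ttt=(x,x^{\theta_1},\ldots,x^{\theta_k})
  \qquad\text{and}\qquad
  \Pi(x,\ttt)=\prod\nolimits_{i=1}^k 2|\ip{x}{\theta_i}|
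\]
for the resulting simplex and for the product of the lengths of its edges at $x$.

\begin{lemma}[Mirrors]
\label{lem:mirrors}
For $d\ge2$ and $h\colon(\Sspace^{d-1})^{k+1}\to\Rspace$, we have
\begin{align}
  \int_{(\Sspace^{d-1})^{k+1}}h(\xxx)\diff\xxx
  &=\int_{(\Sspace^{d-1})^k}\int_{\Sspace^{d-1}}h(x^\ttt)\,\Pi(x,\ttt)^{d-2}\diff x\diff\ttt . \label{eqn:mirrors}
\end{align}
The same is true for $d=k=1$ if $h(x,x)=0$ for both $x\in\Sspace^0$.
\end{lemma}

\begin{proof}
Let $d\ge2$. By Fubini's theorem, we may fix $x$ and treat the other points one at a time, so it suffices to show $\int g(x^\theta)\,|2\ip{x}{\theta}|^{d-2}\diff\theta=\int g(y)\diff y$ for functions $g$ on $\Sspace^{d-1}$. Since $\theta$ and $-\theta$ define the same mirror, the first integral is twice the integral over the hemisphere of points $\theta=-x\sin\alpha+z\cos\alpha$ with $z\perp x$. There we have $x^\theta=x\cos2\alpha+z\sin2\alpha$, so by \eqref{eqn:polar} the first integral is
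\[
  2\int_0^{\pi/2}\!\!\int g(x\cos2\alpha+z\sin2\alpha)\,(2\sin\alpha\cos\alpha)^{d-2}\diff z\diff\alpha
  =\int_0^\pi\!\!\int g(x\cos\beta+z\sin\beta)\sin^{d-2}\beta\diff z\diff\beta .
\]
This is $\int g(y)\diff y$ in polar coordinates around $x$. For $d=k=1$, both sides of \eqref{eqn:mirrors} are equal to $h(1,-1)+h(-1,1)$.
\end{proof}

The second lemma moves the $k$ normals into $\Rspace^k$.

\begin{lemma}[Gram--Schmidt]
\label{lem:gs}
Let $1\le k\le n$ and $a=\frac{\sigma_{n+1}\sigma_n\cdots\sigma_{n-k+2}}{\sigma_k\sigma_{k-1}\cdots\sigma_1}$. Every invariant $F\colon(\Sspace^n)^k\to\Rspace$ satisfies
\begin{align}
  \int_{(\Sspace^n)^k}F(\ttt)\diff\ttt &= a\int_{(\Sspace^{k-1})^k}F(\ttt)\,|\det\ttt|^{n-k+1}\diff\ttt . \label{eqn:gs}
\end{align}
\end{lemma}

\begin{proof}
Let $D_j$ be the $j$-dimensional volume of the parallelepiped spanned by $\theta_1,\ldots,\theta_j$, with $D_0=1$. Let $M_j$ be the integral of $F\cdot D_j^{n-k+1}$ over $(\Sspace^{k-1})^j\times(\Sspace^n)^{k-j}$. The claim is $M_0=aM_k$, and it follows from $M_{j-1}/\sigma_{n+2-j}=M_j/\sigma_{k+1-j}$ for $1\le j\le k$.

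To see the latter, fix $\theta_1,\ldots,\theta_{j-1}\in\Sspace^{k-1}$. We may assume that their span, $V$, has dimension $j-1$, since otherwise both integrands vanish. Integrating $F$ over $\theta_{j+1},\ldots,\theta_k$ leaves a function $g(\theta_j)$ that is unchanged by the orthogonal maps fixing $V$ pointwise. As $D_j=D_{j-1}\dist(\theta_j,V)$, we need
\[
  \frac1{\sigma_{n+2-j}}\int_{\Sspace^n}g(\theta)\diff\theta
  =\frac1{\sigma_{k+1-j}}\int_{\Sspace^{k-1}}g(\theta)\dist(\theta,V)^{n-k+1}\diff\theta .
\]
For $j=1$, this holds because $g$ is constant and the distance is $1$. For $j\ge2$, use \eqref{eqn:polar} in $\Rspace^{n+1}$ on the left and in $\Rspace^k$ on the right. The distance is $\cos\alpha$ and $g$ does not depend on $z$, so both sides equal $\iint g\,\sin^{j-2}\alpha\,\cos^{n+1-j}\alpha\diff u\diff\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BP}]
Apply Lemma \ref{lem:mirrors} with $d=n+1$. The inner integral is an invariant function of $\ttt$, so Lemma \ref{lem:gs} gives
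\begin{align}
  \int_{(\Sspace^n)^{k+1}}f(\xxx)\diff\xxx
  &=a\int_{(\Sspace^{k-1})^k}|\det\ttt|^{n-k+1}\int_{\Sspace^n}f(x^\ttt)\,\Pi(x,\ttt)^{n-1}\diff x\diff\ttt . \label{eqn:step1}
\end{align}
Write $x=u\sin\eta+z\cos\eta$ with $u\in\Sspace^{k-1}$ and $z\perp\Rspace^k$. The normals now lie in $\Rspace^k$, so the reflections move $u$ and fix $z$. Therefore $f(x^\ttt)=f_\eta(u^\ttt)$ and $\Pi(x,\ttt)=\sin^k\eta\cdot\Pi(u,\ttt)$. By \eqref{eqn:polar}, the right-hand side of \eqref{eqn:step1} is
\begin{align}
  a\sigma_{n-k+1}\int\limits_0^{\pi/2}\sin^{kn-1}\eta\,\cos^{n-k}\eta
  \int\limits_{(\Sspace^{k-1})^k}\int\limits_{\Sspace^{k-1}}f_\eta(u^\ttt)\,|\det\ttt|^{n-k+1}\,\Pi(u,\ttt)^{n-1}\diff u\diff\ttt\diff\eta , \label{eqn:step2}
\end{align}
and we note that $a\sigma_{n-k+1}=\sigma_{n+1}\Grass$. The edge vectors of $u^\ttt$ at $u$ are $-2\ip{u}{\theta_i}\theta_i$, which implies $k!\Vol(u^\ttt)=|\det\ttt|\cdot\Pi(u,\ttt)$. The inner integrand in \eqref{eqn:step2} is thus
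\[
  f_\eta(u^\ttt)\,[k!\Vol(u^\ttt)]^{n-k+1}\cdot\Pi(u,\ttt)^{k-2}.
\]
Lemma \ref{lem:mirrors} with $d=k$, read from right to left, turns \eqref{eqn:step2} into \eqref{eqn:BP}. The lemma applies also for $k=1$ because $\Vol(u,u)=0$.
\end{proof}

\section{Background}
\label{sec:3}

This section defines the objects we count and characterizes them by their largest simplices.

\ourparagraph{Voronoi tessellations and Delaunay mosaics.}
Let $X\subseteq\Sspace^n$ be finite. For $x\in X$, the \emph{Voronoi domain}, $\Vor(x)$, consists of the points of $\Sspace^n$ whose geodesic distance to $x$ is less than $\frac\pi2$ and does not exceed their distance to any other point of $X$. A non-empty $Q\subseteq X$ is a simplex of the \emph{Delaunay mosaic}, $\Del X$, if the domains of its points have a common point. We say that $X$ is in \emph{general position} if any $n+1$ or fewer of its points are linearly independent and no $n+2$ of them lie in an affine hyperplane of $\Rspace^{n+1}$.

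\ourparagraph{Radius function.}
A common point of the domains $\Vor(x)$, $x\in Q$, is the center of a cap that has $Q$ on its boundary and no point of $X$ in its interior. The \emph{radius function} assigns to $Q\in\Del X$ the least geodesic radius, $\Rfun(Q)$, of such a cap. An \emph{interval} of \emph{type} $(\ell,k)$ is a set $[L,U]=\{Q\mid L\subseteq Q\subseteq U\}$ with $|L|=\ell+1$ and $|U|=k+1$. Suppose $\Del X$ is partitioned into intervals such that $P\subseteq Q$ implies $\Rfun(P)\le\Rfun(Q)$, with equality exactly when $P$ and $Q$ share an interval. Then $\Rfun$ is a \emph{generalized discrete Morse function} \cite{BaEd17}, and the parts are the \emph{intervals of} $\Rfun$. They are determined by $\Rfun$, since two simplices share an interval iff both are contained in a simplex with the same value as theirs.

For a non-empty and linearly independent set $U\subseteq\Sspace^n$, let $p=p(U)\ne0$ be the point of its affine hull closest to the origin. Then $\ip{x}{p}=\|p\|^2$ for all $x\in U$, so $U$ lies on the boundary of
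\[
  \capp(U)=\{y\in\Sspace^n\mid\ip{y}{p}\ge\|p\|^2\},
\]
whose geodesic radius is $\eta(U)=\arccos\|p\|$. Let $L(U)$ be the non-empty set of points of $U$ at which the barycentric coordinate of $p$ is positive.

\begin{lemma}[Intervals]
\label{lem:radius}
If $X$ is in general position, then $\Rfun$ is a generalized discrete Morse function. Its intervals are the sets $[L(U),U]$, one for each non-empty, linearly independent $U\subseteq X$ with $\capp(U)\cap X=U$. The value of $\Rfun$ on this interval is $\eta(U)$.
\end{lemma}

\begin{proof}
Encode the cap with center $z$ and radius $\eta<\frac\pi2$ by $w=z/\cos\eta$, so that the cap is given by $\ip{y}{w}\ge1$. Every vector of norm at least $1$ encodes a cap. The caps in the definition of $\Rfun(Q)$ are then the points of the convex polyhedron
\[
  K(Q)=\{w\in\Rspace^{n+1}\mid\ip{x}{w}=1\text{ for }x\in Q,\ \ \ip{x}{w}\le1\text{ for }x\in X\setminus Q\}.
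\]
Hence $Q\in\Del X$ iff $K(Q)\ne\emptyset$, and the smallest cap is the unique point $w_Q\in K(Q)$ of least norm. If $P\subseteq Q$, then $K(P)\supseteq K(Q)$, so $\Rfun(P)\le\Rfun(Q)$, with equality iff $w_P=w_Q$. It remains to identify the fibers of the map $Q\mapsto w_Q$.

Let $w\in K(Q)$ and $U=\{x\in X\mid\ip{x}{w}=1\}$. This set contains $Q$ and is linearly independent by general position. The Karush--Kuhn--Tucker conditions, which are necessary and sufficient for a convex quadratic function under linear constraints \cite[Section 5.5.3]{BoVa04}, say that
\[
  w=w_Q\quad\Longleftrightarrow\quad w=\sum\nolimits_{x\in U}\mu_xx\ \text{ with }\mu_x\le0\text{ for all }x\in U\setminus Q .
\]
The only vector in the span of $U$ that has inner product $1$ with every $x\in U$ is $p(U)/\|p(U)\|^2$. It encodes $\capp(U)$, and its coefficients $\mu_x$ are positive exactly on $L(U)$. So $w=w_Q$ iff $w$ encodes $\capp(U)$ and $L(U)\subseteq Q$, and in this case $\capp(U)\cap X=U$. Conversely, if $U$ is as in the lemma and $Q\in[L(U),U]$, then the vector that encodes $\capp(U)$ lies in $K(Q)$ and has $U$ as its set of tight constraints, so it equals $w_Q$. The fibers are therefore the stated intervals.
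\end{proof}

\ourparagraph{Poisson point process.}
Let $X$ be a Poisson point process with density $\rho$ on $\Sspace^n$. It misses a given set of area $A$ with probability $e^{-\rho A}$. Conditioned on their number, its points are independent and uniformly distributed, so $X$ is almost surely in general position. For a non-negative measurable function $h$, the \emph{Slivnyak--Mecke formula} \cite[Corollary 3.2.3]{ScWe08} states that
\begin{align}
  \EE\sum\nolimits_{\xxx}h(\xxx,X\setminus\xxx) &= \rho^{k+1}\int_{(\Sspace^n)^{k+1}}\EE[h(\xxx,X)]\diff\xxx , \label{eqn:SM}
\end{align}
in which the sum ranges over all sequences of $k+1$ distinct points of $X$.

\section{Proof of Main Result}
\label{sec:4}

We first prove the exact formula and then read off its limit.

\subsection{The Integral Equation}

Call $\xxx\in(\Sspace^n)^{k+1}$ \emph{admissible} if its points are linearly independent, $|L(\xxx)|=\ell+1$, and $\eta(\xxx)\le\eta_0$. By Lemma \ref{lem:radius}, each interval to be counted corresponds to $(k+1)!$ admissible sequences in $X$ whose caps contain no further point of $X$. Setting $f(\xxx)=e^{-\rho\Area(\eta(\xxx))}$ for admissible $\xxx$ and $f(\xxx)=0$ otherwise, we get from \eqref{eqn:SM} that
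\[
  \EE[c_{\ell,k}^n,\eta_0]=\frac{\rho^{k+1}}{(k+1)!}\int_{(\Sspace^n)^{k+1}}f(\xxx)\diff\xxx .
\]
The function $f$ is bounded and invariant. To compute $f_\eta$ for $0<\eta<\frac\pi2$, let $x_i=u_i\sin\eta+z\cos\eta$ as in Section \ref{sec:2}. These points are linearly independent iff the $u_i$ are affinely independent. In that case, their affine hull is $z\cos\eta+\Rspace^k$, so $p(\xxx)=z\cos\eta$ and $\eta(\xxx)=\eta$. Moreover, $p(\xxx)$ has the same barycentric coordinates in $\xxx$ as $0$ has in $\uuu$. Hence $f_\eta(\uuu)=e^{-\rho\Area(\eta)}\One_{k-\ell}(\uuu)$ for $\eta\le\eta_0$, and $f_\eta=0$ for $\eta>\eta_0$.

Now apply Theorem \ref{thm:BP}. By \eqref{eqn:E}, the integral of $\One_{k-\ell}(\uuu)[k!\Vol(\uuu)]^{n-k+1}$ is $k!^{\,n-k+1}\sigma_k^{k+1}E_{\ell,k}^n$. Collecting the constants with \eqref{eqn:C}, we obtain
\begin{align}
  \EE[c_{\ell,k}^n,\eta_0] &= \rho\sigma_{n+1}\cdot\frac{\sigma_n^k}{\Gamma(k)n^{k-1}}\cdot C_{\ell,k}^n
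  \int_0^{\eta_0}\rho^k\sin^{kn-1}\eta\,\cos^{n-k}\eta\;e^{-\rho\Area(\eta)}\diff\eta . \label{eqn:eta}
\end{align}
The substitution $t=\sin^2\eta$, with $\diff t=2\sin\eta\cos\eta\diff\eta$, gives \eqref{eqn:exact}.

\subsection{The Asymptotic Result}

In \eqref{eqn:eta}, substitute instead $\tau=\rho\Area(\eta)$, with $\diff\tau=\rho\sigma_n\sin^{n-1}\eta\diff\eta$. Since $\sigma_n^k/n^{k-1}=\sigma_n\nu_n^{k-1}$, this yields
\begin{align}
  \EE[c_{\ell,k}^n,\eta_0] &= \rho\sigma_{n+1}\cdot\frac{C_{\ell,k}^n}{\Gamma(k)}\int_0^{\rho\Area(\eta_0)}q(\eta)\,\tau^{k-1}e^{-\tau}\diff\tau ,
  \label{eqn:tau}
\end{align}
in which $q(\eta)=[\nu_n\sin^n\eta/\Area(\eta)]^{k-1}\cos^{n-k}\eta$. Comparing $\nu_n\sin^n\eta=\sigma_n\int_0^\eta\sin^{n-1}\zeta\cos\zeta\diff\zeta$ with \eqref{eqn:area} shows that the ratio in brackets lies between $\cos\eta$ and $1$. Thus $\cos^{n-1}\eta\le q(\eta)\le1$.

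Let $\rho\to\infty$. For fixed $\tau$, we have $\eta\to0$ and therefore $q(\eta)\to1$. The normalized threshold $\bar\eta_0$ corresponds to $\eta_0=\min\{\bar\eta_0\rho^{-1/n},\frac\pi2\}$, so the upper limit, $\rho\Area(\eta_0)$, tends to $v=\bar\eta_0^n\nu_n$, whether $\bar\eta_0$ is finite or not. The integrand is dominated by $\tau^{k-1}e^{-\tau}$, so the integral in \eqref{eqn:tau} tends to $\gamma(k;v)$. This is \eqref{eqn:asymp}, and the proof of Theorem \ref{thm:main} is complete. \qed

\section{Discussion}
\label{sec:5}

Equation \eqref{eqn:tau} confines the effect of curvature to the factor $q$, which makes it easy to find the next term of the expansion, as asked for in \cite{EN18}. Uniformly on $(0,\frac\pi2]$, Taylor expansion gives $q(\eta)=1-\frac{n^2+n-2k}{2(n+2)}\eta^2+O(\eta^4)$ and $\eta^2=(\tau/(\rho\nu_n))^{2/n}+O((\tau/\rho)^{4/n})$. For $\eta_0=\frac\pi2$, extending the integration to infinity makes an exponentially small error, so the expected total number of intervals of type $(\ell,k)$ is
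\[
  \rho\sigma_{n+1}C_{\ell,k}^n\left[1-\frac{n^2+n-2k}{2(n+2)}\cdot\frac{\Gamma(k+\frac2n)}{\Gamma(k)}\cdot(\rho\nu_n)^{-2/n}+O(\rho^{-4/n})\right].
\]
See \cite{CCE18} for related expansions on manifolds. As a check, for $n=k=2$ we have $C_{1,2}^2+C_{2,2}^2=2$ and thus $8\pi\rho-4+O(1/\rho)$ triangles, which matches Euler's relation for an expected number of $4\pi\rho$ vertices. We close with two questions.
\begin{itemize}
\item In hyperbolic space, any two points are also mirror images of each other, but not every simplex has a circumsphere. Do mirrors give an equally short route to the interval counts there?
\item Is there a similar argument for weighted Delaunay mosaics, in which the centers of the empty spheres are confined to a subspace?
\end{itemize}

\end{document}
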